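\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{~(\ref{eq:#1})}
\newcommand{\hin}{h_{\rm in}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\SF}{S_{\rm Fubini}}
\newcommand{\Op}{{\cal O}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Bounds on triggered Higgs vacuum decay}\\[4ex]
{\large\bf Abstract}
\begin{quote}
Above its instability scale the Higgs potential is close to $-\lambda h^4/4$.
We prove that an in-coming wave with fewer than $2.05/\lambda$ quanta cannot classically trigger
vacuum decay, whatever its shape and energy, and we give an exact solution that triggers it with
fewer than $5.95/\lambda$ quanta.
The proof extends to the complex solutions that describe tunnelling.
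As a result, at leading semi-classical order, decay stimulated by a few Higgs quanta is suppressed by
$e^{-F}$ with $F\ge 3.56/\lambda$ at all energies.
This is enough to outweigh the number of cosmic-ray collisions.
If the energy is injected by a local operator, conformal symmetry fixes $F=8\pi^2/3\lambda$,
the same exponent as for spontaneous decay.
\end{quote}
\end{center}

\tableofcontents

\section{Introduction}
For central values of the Standard Model (SM) parameters, the Higgs quartic coupling turns negative around
$\htop\sim10^{10}$\,GeV~\cite{Buttazzo}. At larger field values it runs slowly, so that
\beq\label{eq:V} V(h)\simeq-\frac{\lambda}{4}h^4,\qquad \lambda\sim 0.01 .\eeq
Throughout, $\lambda>0$ denotes the absolute value of the quartic.
The vacuum decays spontaneously with exponent $\SF=8\pi^2/3\lambda$~\cite{Fubini}.
A particle collision might lower the exponent to $F=\xi\,\SF$. The following is known.
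\begin{itemize}
\item For thin-wall bubbles, energy injected by a local operator reduces the exponent to $0.16$
of its spontaneous value~\cite{Voloshin}. The Higgs bubble does not have a thin wall.

\item Kuznetsov and Tinyakov~\cite{KT} added a mass term to eq.\eq{V} and computed $F$ numerically up to
$3.5$ times the sphaleron energy. By extrapolation, they found that a suppression persists up to about
$10$ times this energy.

\item Exponents at arbitrarily high energy have been obtained in two-dimensional models~\cite{LS,DL}
(see~\cite{WW} for recent work on particle injection near a two-dimensional black hole).
Dispersive arguments, reviewed in~\cite{DL}, indicate that some suppression is generic.

\item Special complex solutions of the massless quartic theory are known~\cite{ST}.
They describe particular initial states, and do not constrain the others.

\item Strumia~\cite{Strumia} studied the SM case. From estimates and from the numerical evolution of spherical profiles, he
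found that classical triggering needs $N\sim4\pi/\lambda$ Higgs quanta, and inferred an $e^{-{\cal O}(N)}$ suppression for collisions.
Restricting the field to simple ansatzes, he suggested that $\xi\approx1$, and concluded that cosmic rays are harmless.
\end{itemize}
To our knowledge, no explicit lower bound on $F$ valid at all energies is available in four dimensions.
The safety argument needs one: up to $e^{160}$ cosmic-ray collisions might have reached the instability
scale~\cite{Strumia}, so the coefficient in the exponent matters.

In section~\ref{class} we show that the minimal number of in-coming quanta that can classically trigger the decay satisfies
\beq\label{eq:R1} \frac{2.05}{\lambda}<N_{\rm min}<\frac{5.95}{\lambda}.\eeq
The lower bound assumes no symmetry and no limit on the energy.
In section~\ref{quant} we show that, at any energy,
\beq\label{eq:R2}
F\ge\frac{3.56}{\lambda}\quad\hbox{for any few-particle state},\qquad
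F=\frac{8\pi^2}{3\lambda}\quad\hbox{for a local operator}.\eeq
The second case is the one considered in~\cite{Voloshin,Strumia}.
Section~\ref{CR} applies these results to cosmic rays, and section~\ref{concl} contains the conclusions.

Eq.\eq{R1} is a mathematical statement about the classical field equation.
Eq.\eq{R2} holds at leading semi-classical order: it concerns the $1/\lambda$ term in the logarithm of the probability.
We keep only the Higgs field, and (apart from a remark in section~\ref{no}) we neglect its weak-scale mass and the running of $\lambda$.

\section{Classical triggering of Higgs vacuum decay}\label{class}
The field equation $\ddot h-\nabla^2h=\lambda h^3$, with a given in-coming free wave $\hin$, is equivalent to
\beq\label{eq:YF}
h=\hin+\lambda\,G*h^3,\qquad G(x)=\frac{\Theta(t)}{2\pi}\,\delta(x^2)\ge0,\eeq
where $x^2=r^2-t^2$, $\Theta$ is the step function and $*$ denotes convolution in space-time.
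We use the space-time norms $\|f\|_p=(\int d^4x\,|f|^p)^{1/p}$. The norm $\|h\|_4$ is scale invariant, like the number of quanta.

We rely on the standard existence theory for this equation~\cite{LiSo}, which applies to real and complex fields alike.
If $\hin$ contains a finite number of quanta, a solution exists at early times, and it can be continued as long as
the integral of $|h|^4$ over the past stays finite.
If $\|h\|_4<\infty$ the solution exists forever and dissolves into free waves.
An expanding bubble instead has $\|h\|_4=\infty$.
It is also known that small enough waves dissolve~\cite{LiSo}. Our task is to make `small enough' explicit, with a useful constant.

\subsection{The in-coming wave}
In view of the application to tunnelling, we allow for complex waves of the form
\beq\label{eq:hin}
\hin=e^{-\theta/2}u+e^{\theta/2}u^*,\qquad
u=\int\frac{d^3k}{\sqrt{(2\pi)^32k}}\,a_{\vec k}\,e^{-ikt+i\vec k\cdot\vec x},\qquad
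N=\int d^3k\,|a_{\vec k}|^2,\eeq
with real $\theta$ and arbitrary $a_{\vec k}$. A real wave with $N$ quanta corresponds to $\theta=0$.

We first recall Foschi's sharp bound on $u$~\cite{Foschi}. The Fourier transform of $u^2$ is an integral over pairs of momenta with fixed total
four-momentum $P$. The Cauchy--Schwarz inequality gives
\beq |\widetilde{u^2}(P)|^2\le\Phi_2\int d^3k_1\,d^3k_2\,(2\pi)^4\delta^4(P-k_1-k_2)\,|a_{\vec k_1}a_{\vec k_2}|^2,\eeq
where $\Phi_2=1/8\pi$ is the massless two-body phase space, which does not depend on $P$.
Integrating over $d^4P/(2\pi)^4$ gives $\|u\|_4^4\le N^2/8\pi$.

Next, $|\hin|^2=2|u|^2\cosh\theta+u^2+u^{*2}$. In momentum space these three terms are supported outside the light cone,
inside the forward cone and inside the backward cone, respectively. So they are orthogonal, and
\beq\label{eq:free}
\|\hin\|_4^4=(4\cosh^2\theta+2)\,\|u\|_4^4\le\frac{3N^2}{4\pi}\Big(1+\frac23\sinh^2\theta\Big).\eeq

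\subsection{The retarded propagator}
We next show that, for any real function $f$,
\beq\label{eq:ret}
\int d^4x\,f\,(G*f)\le c\,\|f\|_{4/3}^2,\qquad c=\frac{\Gamma(1/4)^2}{16\pi^{3/2}}\approx0.14754 .\eeq
Only the even part of $G$, equal to $\delta(x^2)/4\pi$, contributes to the left side.
By H\"older's inequality it is thereby enough to show that $\|\delta(x^2)*f\|_4\le4\pi c\,\|f\|_{4/3}$.
We follow the interpolation method of Strichartz~\cite{Strichartz}, keeping track of the constants.

Consider the family of kernels
\beq T_z(x)=\frac{z+1}{2}\,|x^2|^z,\qquad -2\le{\rm Re}\,z\le0,\qquad\hbox{such that}\qquad T_{-1}=\delta(x^2).\eeq
The Fourier transform of $(x^2\pm i0)^z$ is $\mp iA(z)(p^2\mp i0)^{-z-2}$, with
$A(z)=\pi^24^{z+2}\Gamma(z+2)/\Gamma(-z)$~\cite{GS}. Writing
\beq |x^2|^z=\frac{e^{-i\pi z/2}(x^2+i0)^z+e^{i\pi z/2}(x^2-i0)^z}{2\cos(\pi z/2)}\eeq
we obtain
\beq\label{eq:FT}
\tilde T_z(p)=-\frac{z+1}{2}\,A(z)\,\tan\frac{\pi z}{2}\ {\rm sign}(p^2)\,|p^2|^{-z-2}.\eeq
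The family is analytic in the whole strip. This is evident in position space for ${\rm Re}\,z>-1$.
For ${\rm Re}\,z<0$ it follows from eq.\eq{FT}, where the poles at $z=-1$ and $z=-2$ are cancelled by zeros.
As a check, $\tilde T_{-1}$ is the principal value of $4\pi/p^2$, as it should be.

On the edge $z=iy$ the kernel has constant modulus $M_0$, so the convolution maps $L^1\to L^\infty$ with norm $M_0$.
On the edge $z=-2+iy$ its Fourier transform has constant modulus $M_1$, so the convolution maps $L^2\to L^2$ with norm $M_1$.
Using $|\Gamma(2-iy)|=|y|\sqrt{1+y^2}\,|\Gamma(iy)|$ we find
\beq M_0=\frac{\sqrt{1+y^2}}{2},\qquad M_1=\frac{\pi^2}{2}\,\frac{\tanh(\pi y/2)}{y}.\eeq
The Stein--Hirschman theorem~\cite{Stein} applies to analytic families that, like this one, grow at most exponentially with $|y|$.
It states that the norm $M$ of the map $L^{4/3}\to L^4$ at the mid-point $z=-1$ obeys
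\beq \ln M^2\le\langle\ln M_0M_1\rangle,\qquad\hbox{where}\qquad
\langle\cdots\rangle=\int_{-\infty}^{\infty}\frac{dy}{2\cosh(\pi y/2)}\cdots .\eeq
The needed averages are
\beq \Big\langle\ln\tanh\frac{\pi|y|}{2}\Big\rangle=-\ln2,\qquad
\langle\ln|a+iy|\rangle=\ln\frac{4\,\Gamma\big((a+3)/4\big)^2}{\Gamma\big((a+1)/4\big)^2}\quad\hbox{for }a\ge0 .\eeq
The first follows from the substitution $\tanh(\pi y/2)=\sin\alpha$.
In the second, both sides have $a$-derivative $\int_0^\infty ds\,e^{-as}/\cosh s$, and both approach $\ln a$ at large $a$.
Using it at $a=1$ and $a=0$,
\beq M^2\le\frac{\pi^2}{4}\cdot\frac4\pi\cdot\frac12\cdot\frac{\Gamma(1/4)^2}{4\,\Gamma(3/4)^2}=\frac{\Gamma(1/4)^4}{16\pi}=(4\pi c)^2 ,\eeq
which proves eq.\eq{ret}.

\subsection{Waves that cannot trigger the decay}\label{no}
Define $X(t)^4=\int_{t'<t}d^4x'\,|h|^4$. Since $G$ is positive, eq.\eq{YF} implies $|h|\le|\hin|+\lambda\,G*|h|^3$.
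We multiply this by $f=|h|^3\,\Theta(t-t')$, which has $\|f\|_{4/3}=X^3$, and integrate.
Since $G$ is retarded, the source $|h|^3$ can be replaced by $f$.
H\"older's inequality and eq.\eq{ret} give $X^4\le X^3\|\hin\|_4+\lambda cX^6$, that is
\beq\label{eq:boot} X-\lambda c\,X^3\le\|\hin\|_4 .\eeq
Having the same $f$ on both sides of $G$ is what allowed us to keep only the even part of the propagator.

The left side of eq.\eq{boot} has a maximum $(4/27\lambda c)^{1/2}$, reached at $X^2=1/3\lambda c$.
The function $X(t)$ is continuous and vanishes in the far past.
So, if $\|\hin\|_4^2<4/27\lambda c$, it can never reach this point, and the wave dissolves.
Inserting eq.\eq{free}, we conclude that {\em a solution that does not dissolve must have}
\beq\label{eq:main}
\boxed{\;N\ge\frac{N_0}{\sqrt{1+\frac23\sinh^2\theta}},\qquad
N_0=\frac{4}{27\lambda c}\sqrt{\frac{4\pi}{3}}=\frac{128\,\pi^2}{27\sqrt3\,\Gamma(1/4)^2\,\lambda}\approx\frac{2.055}{\lambda}.\;}\eeq
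For $\theta=0$ this is the lower bound in eq.\eq{R1}.
It covers any number of beams, with any geometry, spectrum and timing.
It admits two simple extensions.
\begin{itemize}
\item The same $N_0$ holds for the four components $h_a$ of the Higgs doublet.
The force still has modulus at most $\lambda|h|^3$. The equality in eq.\eq{free} becomes an inequality because $|u\cdot u|\le|u|^2$,
and $\|u\|_4^2\le\sum_a\|u_a\|_4^2\le N/\sqrt{8\pi}$.

\item For real fields we only used $|V'|\le\lambda|h|^3$.
Suppose instead that $|V'|\le\lambda|h|^3+\mu^2|h|$, and follow the evolution for a time $\tau$, counting the quanta at its start.
The integral of $G$ over this time is $\tau^2/2$, so a term $\mu^2\tau^2X/2$ is added to the right side of eq.\eq{boot}.
This multiplies $N_0$ by $(1-\mu^2\tau^2/2)^3$.

The running SM potential is approximated by $V'=-b\,h^3\ln(h^2/\htop^2)$ with $b\approx0.15/(4\pi)^2$~\cite{Strumia}.
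It satisfies our condition for $|h|<e^{\lambda/2b}\htop$, with $\mu^2=b\,\htop^2\,e^{-1-\lambda/b}$.
Choosing $\lambda=0.015$ covers fields up to $2.6\times10^{3}\,\htop$.
The correction to $N_0$ is then about $1\%$ if $\tau$ is a thousand times the sphaleron radius, $0.4/\sqrt b\,\htop$.
\end{itemize}

\subsection{A wave that triggers the decay}\label{yes}
The potential of eq.\eq{V} is conformally invariant. For any length $\ell$, the change of variables
\beq\label{eq:map}
t\pm r=\ell\tan\frac{\eta\pm\chi}{2},\qquad h=\frac{\sin\chi}{r}\,\varphi\eeq
maps Minkowski space to the region $|\eta|+\chi<\pi$ of the cylinder $\mathbb R\times S^3$, with time $\eta$ and polar angle $\chi$.
The field equation becomes $\partial_\eta^2\varphi-\nabla^2_{S^3}\varphi+\varphi=\lambda\varphi^3$.
Homogeneous fields $\varphi=q/\sqrt\lambda$ obey $\ddot q+q=q^3$; the resulting Minkowski solutions are classified in~\cite{DN}.
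We count the quanta in one of them.

Let $s=\eta+\pi/2$ and choose $q=0$, $\dot q=3/4$ at $s=0$. Then
\beq\label{eq:q} \dot q^2=\frac9{16}-q^2+\frac{q^4}{2}>0 ,\eeq
so $q$ is odd and increasing. It diverges at
\beq s_*=\int_0^\infty\frac{dq}{\dot q}=\sqrt{2\kappa}\;K\Big(\frac{1+\kappa}{2}\Big)\approx4.37,\qquad\kappa=\frac{2\sqrt2}{3},\eeq
where $K(m)=\int_0^{\pi/2}d\alpha\,(1-m\sin^2\alpha)^{-1/2}$.
Minkowski space corresponds to $-\pi/2<s<3\pi/2\approx4.71$.
So the solution is regular in the past and blows up at a finite Minkowski time.

Its in-coming wave is $\hin=[\psi(t+r)-\psi(t-r)]/r$, where $\psi(v)$ is the limit of $rh$ in the far past at fixed $v=t+r$.
This limit corresponds to $\eta=\chi-\pi$, and gives
\beq \psi=\frac{q(s)\cos s}{\sqrt\lambda},\qquad v=\ell\tan s,\qquad|s|<\frac\pi2 .\eeq
The wave has energy $4\pi\int dv\,\psi'^2=2\int dk\,k^2|\tilde\psi|^2$. Dividing each mode by $|k|$ gives
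\beq N=2\int dk\,|k|\,|\tilde\psi|^2=2\int dv\,dv'\,\frac{(\psi(v)-\psi(v'))^2}{(v-v')^2}=8\pi^2\sum_n|n|\,|c_n|^2 .\eeq
In the last step we expanded $\psi=\sum_nc_ne^{2ins}$ and used $dv\,dv'/(v-v')^2=ds\,ds'/\sin^2(s-s')$.
We now use $|n|\le n^2$, integrate by parts and insert eq.\eq{q}:
\beq N\le2\pi\int ds\,\Big(\frac{d\psi}{ds}\Big)^2=\frac{2\pi}{\lambda}\int ds\,(\dot q^2+q^2)\cos^2s
=\frac1\lambda\bigg[\frac{9\pi^2}{16}+\pi\int ds\,q^4\cos^2s\bigg],\eeq
with all integrals over $|s|<\pi/2$. Eq.\eq{q} implies $\dot q\le3/4$ as long as $|q|\le\sqrt2$.
Since $3\pi/8<\sqrt2$, we have $|q|\le3|s|/4$ in the whole range. Thus
\beq \lambda N\le\frac{9\pi^2}{16}+\frac{81\pi}{256}\bigg(\frac{\pi^5}{160}-\frac{\pi^3}{8}+\frac{3\pi}{4}\bigg)\approx5.942 .\eeq
This is the upper bound in eq.\eq{R1}. It is less than half of the estimate $4\pi/\lambda$.

\section{Vacuum decay stimulated by collisions}\label{quant}
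With $N<N_0$ quanta the decay is classically forbidden. We now bound its quantum probability, first for generic initial states,
and next for the states created by a local operator.

\subsection{Generic initial states}\label{generic}
Let $e^{-F(N)}$ be the decay probability maximised over all initial states with $N$ quanta, of any energy.
(Summing over the states gives the same exponent in the semi-classical limit.)
We use the saddle-point method of Rubakov, Son and Tinyakov~\cite{RST}, in its form for unconstrained energy~\cite{LS,DL}.
For $\lambda\to0$ at fixed $\lambda N$ it gives the following.
\begin{enumerate}
\item[1)] The probability is dominated by a complex solution of the field equation that ends as a real expanding bubble.
The Lagrange multiplier conjugate to the energy vanishes, so the solution lives on the real time axis.
Its in-coming wave has the form of eq.\eq{hin}, where $\theta$ is the Lagrange multiplier conjugate to $N$.
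See eqs.~(3.2), (3.3), (4.1) and section 4 of~\cite{DL}.

\item[2)] The exponent satisfies $dF/dN=-\theta$. See eq.~(3.5) of~\cite{DL}.

\item[3)] $F(N)$ does not increase with $N$, because extra quanta can be added as spectators.
So the exponent of any few-particle collision is at least $F(N)$, for any fixed $\lambda N>0$~\cite{RST,KT}.
\end{enumerate}
We do not need the conjecture of~\cite{RST} that the two-particle exponent {\em equals} the limit of $F(N)$ for $\lambda N\to0$.

The saddle points are not known, and we do not need to find them.
By 1), each of them is a solution that does not dissolve, so it obeys eq.\eq{main}.
By 2) and 3), $\theta\ge0$. For $N<N_0$, eq.\eq{main} therefore becomes a lower bound on $\theta$:
\beq\label{eq:theta}
-\frac{dF}{dN}=\theta\ge\theta_0(N),\qquad\sinh^2\theta_0=\frac32\bigg(\frac{N_0^2}{N^2}-1\bigg).\eeq
This holds on every branch of solutions, spherical or not, so it is unaffected if the dominant branch changes with $N$.
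A monotonic function is differentiable almost everywhere, and its total drop is at least the integral of its slope.
Since $F(N_0)\ge0$,
\beq\label{eq:FN} F(N)\ge\int_N^{N_0}dN'\,\theta_0(N').\eeq
For $\lambda N\to0$ the right side is the area under the curve $\theta_0(N)$.
We compute it by integrating over $\theta$, with the substitution $\sinh\theta=\tan\alpha$.
In view of 3), any collision of a few quanta has
\beq\label{eq:Ffew}
\boxed{\;F\ge\int_0^\infty\frac{N_0\,d\theta}{\sqrt{1+\frac23\sinh^2\theta}}=N_0\,K(1/3)\approx\frac{3.563}{\lambda},\;}
\qquad\hbox{so that}\qquad\xi\ge0.135 .\eeq
The collision energy does not appear, and neither does the impact parameter.

The dependence on $N$ is also explicit. Eq.\eq{theta} can be written as $2\cosh2\theta_0+4=6N_0^2/N^2$, which implies
$\theta_0\le\ln(\sqrt6N_0/N)$. Subtracting the integral of this bound between $0$ and $N$ from eq.\eq{Ffew} gives
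\beq\label{eq:Fsimple}
F(N)\ge\frac{3.56}{\lambda}-N\ln\frac{13.7}{\lambda N}\qquad\hbox{for}\qquad N\le N_0 .\eeq

\subsection{Energy injected by a local operator}\label{local}
The computations in~\cite{Voloshin,Strumia} represent the collision by a local operator $\Op$ that injects an energy $E$ into the vacuum.
An example is the production of one highly virtual Higgs.
In this case the exponent can be found exactly, with no ansatz for the field profile.
The reason is that the state has a large energy in Minkowski space, but is built from states of small energy on the cylinder of eq.\eq{map}.

\smallskip

First, we compute the decay exponent on the cylinder. The energy $\Delta$ conjugate to $\eta$ is conserved, and the potential energy is
\beq U[\varphi]=\int_{S^3}\bigg[\frac{(\nabla\varphi)^2}{2}+\frac{\varphi^2}{2}-\frac{\lambda}{4}\varphi^4\bigg].\eeq
The curvature of $S^3$ provides a mass term, so the false vacuum lies in an ordinary potential well.
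The smallest decay exponent among the states in the well with energy $\Delta$ is given by the multi-dimensional WKB formula~\cite{BBW},
\beq F_\Delta=2\min\int\|d\varphi\|_{L^2(S^3)}\sqrt{2(U-\Delta)},\eeq
where the minimum is over paths that cross the forbidden region $U>\Delta$.
Replacing $\varphi$ by $|\varphi|$ does not increase the integral, so we can take $\varphi\ge0$.
The optimal path solves the Euclidean field equation between two turning points.
Reflecting it at both ends gives a solution periodic in the Euclidean time $\eta_E$, and strictly positive by the maximum principle.

Setting $|x|=e^{\eta_E}$, the function $\varphi/|x|$ is then a positive solution of $\partial^2h=-\lambda h^3$ on $\mathbb R^4\setminus\{0\}$,
singular at the origin. Caffarelli, Gidas and Spruck~\cite{CGS} proved that all such solutions depend only on $|x|$.
(Schoen~\cite{Schoen} used this fact to solve the equivalent Yamabe problem on $S^1\times S^3$.)
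So the optimal path is homogeneous on $S^3$, and
\beq\label{eq:FD}
F_\Delta=\frac{4\pi^2}{\lambda}\int_{q_-}^{q_+}dq\,\sqrt{q^2-\frac{q^4}{2}-\frac{\lambda\Delta}{\pi^2}}
\;\simeq\;\frac{8\pi^2}{3\lambda}-\Delta\ln\frac{32\pi^2e}{\lambda\Delta},\eeq
where $q_\pm$ are the positive zeros of the integrand, and the last expression holds for $\lambda\Delta\ll1$.
Paths that shrink to a point of $S^3$ do not compete, since they see flat space and cost at least $\SF\ge F_\Delta$.
The exponent vanishes at $\Delta=\pi^2/2\lambda$. The wave of section~\ref{yes} has $\Delta=9\pi^2/16\lambda$, slightly above this barrier.

\smallskip

Second, we identify the state. Let $\Op$ be a scalar primary operator, such as $h$ or $h^2$, with dimension $\Delta_\Op$ of order unity, and define
\beq |\Op\rangle=e^{-\ell H}\Op(0)|0\rangle=\Op(t=i\ell,\vec x=0)|0\rangle ,\eeq
where $H$ is the Minkowski Hamiltonian. According to eq.\eq{map}, translations in $\eta$ are generated by
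\beq \partial_\eta=\frac{(\ell^2+t^2+r^2)\,\partial_t+2tr\,\partial_r}{2\ell}.\eeq
This vector field vanishes at $t=i\ell$, $r=0$, and acts as a dilatation around that point.
So $|\Op\rangle$ has cylinder energy $\Delta=\Delta_\Op$ for every $\ell$: this is the usual state-operator correspondence~\cite{LM}.
The whole Minkowski evolution takes a cylinder time of at most $2\pi$.
By eq.\eq{FD}, the decay probability of $|\Op\rangle$ is thereby at most $e^{-\SF}$, up to a prefactor.
As for spontaneous decay, the prefactor includes powers of $\lambda$ and the integral over the positions and sizes of the bubble.

\smallskip

Third, a collision creates a state $\int d^4x\,f(x)\,\Op(x)|0\rangle$, where $f$ is a wave packet of size $L$ that carries energies up to $E$.
We choose $\ell=1/E$ and write
\beq \int d^4x\,f(x)\,\Op(x)|0\rangle=\int d^4x\,g(x)\,\Op(t+i\ell,\vec x)|0\rangle,\qquad\tilde g(p)=e^{\ell p^0}\tilde f(p),\eeq
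where $p^0$ is the injected energy. The factor $e^{\ell p^0}$ lies between $1$ and $e$, so $g$ is a wave packet similar to $f$.
The state is thus a superposition of translations of $|\Op\rangle$.
By the triangle inequality, its decay amplitude is at most $\int d^4x\,|g|$ times that of $|\Op\rangle$.
After normalising the states this costs a power of $EL$, which does not affect the exponent.

Hence $F\ge\SF$. Spontaneous decay remains possible, so the inclusive exponent is
\beq\label{eq:xi1}\boxed{\;F=\SF,\qquad\xi=1\qquad\hbox{at all energies.}\;}\eeq
This establishes the value suggested in~\cite{Strumia}.
The thin-wall reduction of~\cite{Voloshin} is absent because the Higgs bubble has no preferred size.

The argument does not cover all collisions. Two particles with energy $E$ and impact parameter $d$ have angular momentum $J\sim Ed$.
Their cylinder energy is $\Delta\ge J$, which can exceed the barrier.
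For such states eq.\eq{Ffew} applies, and we have not determined whether $\xi=1$.

\section{Cosmic-ray collisions}\label{CR}
Including collisions inside compact acceleration sites, fewer than $e^{160}$ cosmic-ray collisions are estimated to have reached the
instability scale in our past light cone~\cite{Strumia}.
We adopt $\lambda=0.015$. As discussed in section~\ref{no}, this is the size of the running quartic at $h\approx3\times10^{13}$\,GeV,
well above the observed cosmic-ray energies. Smaller values of $\lambda$ strengthen the bounds.
\begin{itemize}
\item Classical triggering needs at least $N_0\approx137$ quanta.

\item If a collision acts on the Higgs field as a local source, eq.\eq{xi1} gives $F\approx1750$.

\item If each collision instead supplies two in-coming Higgs quanta, in the most dangerous possible state, eq.\eq{Fsimple} gives $F\ge225$.
\end{itemize}
Even in the last case the expected number of bubbles is below $e^{160-225}=e^{-65}$, up to prefactors.
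The exponent stays above $160$ for all $\lambda\le0.02$.
Since the bounds do not depend on the collision energy at fixed $\lambda$, they need no extrapolation from the sphaleron energy.

Two limitations remain. We have not computed the prefactors.
Furthermore, we have omitted gauge fields and top quarks, so that saddle points with classical gauge fields are not covered.

\section{Conclusions}\label{concl}
We derived explicit bounds on the triggering of vacuum decay for the Higgs potential $-\lambda h^4/4$.

In section~\ref{class} we proved that an in-coming wave with fewer than $2.05/\lambda$ quanta always dissolves.
The ingredients are the two-body phase space, the positivity of the retarded propagator, and an explicit bound on its norm.
An exact solution with fewer than $5.95/\lambda$ quanta does trigger the decay, so the threshold is now known within a factor of three.

In section~\ref{generic} we applied the same inequality to the complex solutions that describe stimulated tunnelling.
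It forces them to be far from real when the number of quanta is small, and integrating this constraint gives
$F\ge3.56/\lambda$ for all few-particle states and all energies.
In section~\ref{local} we showed that energy injected by a local operator leaves the spontaneous exponent $8\pi^2/3\lambda$ unchanged.

In section~\ref{CR} we found that the weaker of these two results already outweighs the number of cosmic-ray collisions,
within the scalar theory and at exponential accuracy.

For generic collisions the exponent lies in the range $0.135\le\xi\le1$.
We do not expect the lower end to be reached, because replacing $h$ by $|h|$ in eq.\eq{YF} ignores the oscillations of the field.
The exact value remains an open problem.

\small
\begin{thebibliography}{99}
\bibitem{Buttazzo} D.~Buttazzo et al., `Investigating the near-criticality of the Higgs boson', arXiv:1307.3536.
\bibitem{Fubini} S.~Fubini, Nuovo Cim.\ A 34 (1976) 521. L.N.~Lipatov, Sov.\ Phys.\ JETP 45 (1977) 216.
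\bibitem{Voloshin} M.B.~Voloshin, `Catalyzed decay of false vacuum in four dimensions', arXiv:hep-ph/9309237.
\bibitem{KT} A.N.~Kuznetsov, P.G.~Tinyakov, `False vacuum decay induced by particle collisions', arXiv:hep-ph/9703256.
\bibitem{LS} D.~Levkov, S.~Sibiryakov, `Real-time instantons and suppression of collision-induced tunneling', arXiv:hep-th/0412253.
\bibitem{DL} S.~Demidov, D.~Levkov, `High-energy limit of collision-induced false vacuum decay', arXiv:1503.06339.
\bibitem{WW} Y.~Wu, S.-J.~Wang, `False vacuum decay induced by particle injection outside black holes', arXiv:2612.24144.
\bibitem{ST} D.T.~Son, P.G.~Tinyakov, `Examples of semiclassical instanton-like scattering: massless $\phi^4$ and SU(2) gauge theories', arXiv:hep-ph/9309332.
\bibitem{Strumia} A.~Strumia, `Triggering Higgs vacuum decay', arXiv:2301.03620.
\bibitem{LiSo} H.~Lindblad, C.D.~Sogge, `On existence and scattering with minimal regularity for semilinear wave equations', J.\ Funct.\ Anal.\ 130 (1995) 357.
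\bibitem{Foschi} D.~Foschi, `Maximizers for the Strichartz inequality', J.\ Eur.\ Math.\ Soc.\ 9 (2007) 739.
\bibitem{Strichartz} R.S.~Strichartz, Trans.\ Amer.\ Math.\ Soc.\ 148 (1970) 461; Duke Math.\ J.\ 44 (1977) 705.
\bibitem{GS} I.M.~Gelfand, G.E.~Shilov, `Generalized Functions', vol.~1, Academic Press (1964), chapter III.
\bibitem{Stein} E.M.~Stein, `Interpolation of linear operators', Trans.\ Amer.\ Math.\ Soc.\ 83 (1956) 482. I.I.~Hirschman, J.\ Analyse Math.\ 2 (1953) 209.
\bibitem{DN} T.~Duyckaerts, G.~Negro, `Global solutions with asymptotic self-similar behaviour for the cubic wave equation', arXiv:2304.09567.
\bibitem{RST} V.A.~Rubakov, P.G.~Tinyakov, Phys.\ Lett.\ B 279 (1992) 165. V.A.~Rubakov, D.T.~Son, P.G.~Tinyakov, Phys.\ Lett.\ B 287 (1992) 342.
\bibitem{BBW} T.~Banks, C.M.~Bender, T.T.~Wu, Phys.\ Rev.\ D 8 (1973) 3346.
\bibitem{CGS} L.~Caffarelli, B.~Gidas, J.~Spruck, Comm.\ Pure Appl.\ Math.\ 42 (1989) 271.
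\bibitem{Schoen} R.~Schoen, in `Topics in Calculus of Variations', Lecture Notes in Math.\ 1365, Springer (1989) 120.
\bibitem{LM} M.~L\"uscher, G.~Mack, `Global conformal invariance in quantum field theory', Commun.\ Math.\ Phys.\ 41 (1975) 203.
\end{thebibliography}
\end{document}
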